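\documentclass{amsart}

\newcommand{\e}{\epsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\title[A short proof of local existence]{A Short Proof of Local Existence for Poincar\'e-Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gursky and Sz\'ekelyhidi proved that every smooth conformal class on a
closed manifold $M$ of dimension $n\geq 3$ is the conformal infinity of
an Einstein metric on a collar $M\times(0,1]$. We give a short proof,
using a gauge in which the linearized problem reduces to four equations
of Laplace type that can be solved one after another by the maximum
principle.
\end{abstract}

\maketitle

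\section{Introduction}

Let $\overline{X}$ be a compact manifold of dimension $n+1$, let $M$ be a
component of its boundary, and let $\rho\geq 0$ be a smooth function
vanishing exactly on $M$, with $d\rho\neq0$ there. A metric $g_+$ on
$X=\overline{X}\setminus M$ is {\em conformally compact} if $\rho^2g_+$
extends to a metric on $\overline{X}$. The conformal class that this
extension induces on $M$ is the {\em conformal infinity} of $g_+$. Such a
metric is {\em Poincar\'e-Einstein} if $\Ric(g_+)=-ng_+$.

The basic existence problem is to prescribe the conformal infinity. On the
ball, Graham-Lee \cite{GL} solved it for classes near the round one, while
Gursky-Han \cite{GH} found classes on $\mathbf{S}^7$ for which it has no
solution. If one asks only for a metric near $M$, then real analytic data
can always be prescribed, by work of LeBrun \cite{LeBrun},
Fefferman-Graham \cite{FG} and Kichenassamy \cite{Kich}. The smooth case
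was settled by Gursky-Sz\'ekelyhidi \cite{GS}, and the purpose of this
paper is to give a short proof of their theorem.

\begin{thm}\label{thm:main}
For every smooth, closed, connected Riemannian manifold $(M,g_M)$ of
dimension $n\geq3$, the collar $X=M\times(0,1]$ carries a smooth metric
$g_+$ such that:

\smallskip
\noindent $(i)$ $\Ric(g_+)+ng_+=0$ on $X$, up to and including the inner
boundary $M\times\{1\}$.

\smallskip
\noindent $(ii)$ For some smooth defining function $\rho$ of
$M\times\{0\}$, the metric $\rho^2g_+$ extends to a $C^2$ metric on
$\overline{X}=M\times[0,1]$ which induces $g_M$ on $M\times\{0\}$.
\end{thm}

In \cite{GS} this is stated with a $C^0$ extension. We keep the outline of
the argument given there. One dilates $g_M$ by a large factor, corrects
the resulting warped product using the Fefferman-Graham expansion, and
solves a gauge-fixed Einstein equation by a contraction, with the gauge
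condition imposed on the inner boundary. Nearly all of the work in
\cite{GS} lies in the linear problem. In the Bianchi gauge this is a
coupled system, which is treated by Fourier analysis on hyperbolic space,
with asymptotics at low and high frequency, followed by a patching
construction and the study of an induced operator on $M$.

We avoid all of this by changing the gauge. Write $g_+=r^{-2}\bar g$,
where $r\in(0,1]$. In place of a Lie derivative $\frac12\mathcal{L}_Vg_+$,
as in DeTurck \cite{DeTurck}, our gauge-fixing term is
$\frac12r^2\mathcal{L}_Vg_+$. For a suitable $V$ the linearized operator
is then triangular, up to a small curvature term, and so is the boundary
condition. The normal, mixed, trace and trace-free parts of the unknown
are found in this order, directly on $M\times(0,1]$, from three Dirichlet
problems and one Neumann problem.

This achieves the gauge condition on the inner boundary only up to a
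conformal Killing field of $M$. That error disappears by symmetry. We
arrange that such fields are Killing; our solution then inherits them, and
the Codazzi equation forces the error to vanish. The only analytic tools
needed are the maximum principle and standard Schauder theory.

Several ingredients have a history. Our $V$ is a Riemannian version of the
gauge of Tsamis-Woodard \cite{TW} for linearized gravity on de Sitter
space (see \cite{Glavan} for general dimension), with one coefficient
changed from $n-1$ to $n$. A triangular form of the Einstein equations
with positive cosmological constant also underlies the work of Ringstr\"om
\cite{Ring}. The use of powers of $r$ as barriers, and of the Bianchi
identity to remove the gauge term, follows \cite{GL}. The divergence
equation on $M$, which we solve as in York \cite{York}, is used in
\cite{GS} to remove a cokernel. Pairing the Codazzi equation with a
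Killing field is a familiar device; see for instance Anderson \cite{An}.

Section~\ref{sec:nonlinear} sets up the nonlinear problem and proves
Theorem~\ref{thm:main}, assuming the linear theory and a lemma on the
choice of $g_M$ within its conformal class. These are established in
Sections~\ref{sec:linear} and~\ref{sec:conformal} respectively.

\section{The nonlinear problem}\label{sec:nonlinear}

Since $\rho$ may be multiplied by a positive function on $M$, we are free
to change $g_M$ conformally. We may also shrink the collar, and then
rescale the interval back to $(0,1]$.

\begin{lem}\label{lem:conformal}
If $g_M$ is locally conformally flat, then Theorem~\ref{thm:main} holds
with $g_+$ of constant curvature. Otherwise, some smooth metric in $[g_M]$
is preserved by all conformal diffeomorphisms of $M$.
\end{lem}

We therefore assume that {\em every conformal Killing field of $g_M$ is
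Killing}. Let $\mathfrak{k}$ be the finite dimensional space of these
fields, and let $G$ be the isometry group of $g_M$, acting on $X$ through
the first factor.

Let $r$ be the coordinate on $(0,1]$, and for small $\e>0$ put
\[ \gamma=\e^{-2}g_M,\qquad b=dr^2+\gamma. \]
Unless a subscript indicates otherwise, we use the product metric $b$ to
define operators and norms, and to identify vector fields with one-forms.
The index $0$ refers to $\partial_r$, and
\[ \Delta=\tr\nabla^2,\qquad \delta^*V=\tfrac12\mathcal{L}_Vb,\qquad
\beta h=\dv h-\tfrac12 d\tr h. \]
We write $\xi\odot\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$. Constants
$C$ never depend on $\e$.

We use weighted H\"older spaces $C^{k,\alpha}_\mu$, always with
$\alpha=\frac12$. Given normal coordinates $z^i$ for $\gamma$ and
$s\in(0,1]$, consider the box $\{|z|\leq s,\ s/4\leq r\leq s\}$, which has
a fixed size in the variables $(x,y)=(z,r)/s$. Take the components of a
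tensor $u$ in the coordinates $(z,r)$, and compute their $C^{k,\alpha}$
norm as functions of $(x,y)$. The norm $\|u\|_{k,\mu}$ is the supremum,
over all boxes, of $s^{-\mu}$ times this quantity. Thus weights add under
products, the norms increase with $\mu$, and
$r\nabla:C^{k+1,\alpha}_\mu\to C^{k,\alpha}_\mu$ is bounded uniformly in
$\e$. On each box the components of $b$ are within $O(\e^2)$ of the
Euclidean ones in every $C^k$ norm, so Schauder estimates on boxes have
uniform constants.

For a metric $\bar g$ on $X$ we write $g=r^{-2}\bar g$ and
$E(\bar g)=\Ric(g)+ng$. By the formula for a conformal change,
\begin{equation}\label{eq:E}
E(\bar g)=\Ric(\bar g)+\frac{n-1}{r}\nabla^2_{\bar g}r
+\Big(\frac{\Delta_{\bar g}r}{r}
+\frac{n}{r^2}\big(1-|dr|^2_{\bar g}\big)\Big)\bar g .
\end{equation}
On a box, $r^2E(\bar g)$ is a smooth function of $y$ and of the $2$-jet in
$(x,y)$ of the components of $\bar g$. This function does not depend on
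the box or on $\e$.

Let us vary $\bar g=b$ in a direction $h$, and write
$v=h(\partial_r,\cdot)$. The variations of $\Ric(\bar g)$,
$\nabla^2_{\bar g}r$, $\Delta_{\bar g}r$ and $|dr|^2_{\bar g}$ are
respectively
\[ -\tfrac12\Delta h+\delta^*\beta h+\Rm*h,\qquad
\tfrac12\partial_rh-\delta^*v,\qquad -(\beta h)_0,\qquad -v_0, \]
where $\Rm*h$ denotes a sum of contractions of $h$ with the curvature of
$\gamma$. Hence the linearization of $E$ at $b$ is
\begin{equation}\label{eq:Eprime}
\begin{split}
E'(h)={}&-\frac12\Delta h+\frac{n-1}{2r}\partial_rh+\delta^*\beta h
-\frac{n-1}{r}\delta^*v\\
&-\frac1r\Big(\beta h-\frac nr v\Big)_0\,b+\Rm*h .
\end{split}
\end{equation}

Our approximate solution uses only the first correction term of \cite{FG}.
Let $P$ be the Schouten tensor of $\gamma$ and $J=\tr P$, so that
$\Ric(\gamma)=(n-2)P+J\gamma$ and $\dv P=dJ$. By scaling,
\begin{equation}\label{eq:scaling}
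\|r^2\Rm\|_{2,2}+\|r^2P\|_{2,2}\leq C\e^2,\qquad
\|r^4\nabla^2P\|_{0,4}\leq C\e^4 .
\end{equation}

\begin{lem}\label{lem:error}
We have $\|r^2E(b-r^2P)\|_{0,4}\leq C\e^4$.
\end{lem}

\begin{proof}
For $h=-r^2P$ we have $v=0$, $\beta h=rJ\,dr-\frac12r^2dJ$ and
$\delta^*\beta h=J\,dr^2-\frac12r^2\nabla^2J$. So \eqref{eq:Eprime} gives
\[ E'(h)=-(n-2)P-J\gamma+\tfrac12r^2(\Delta P-\nabla^2J)+r^2\Rm*P. \]
The first two terms cancel $E(b)=\Ric(\gamma)$. By Taylor's theorem on
each box, $\|r^2(E(b+h)-E(b)-E'(h))\|_{0,4}\leq C\|h\|_{2,2}^2$. Now apply
\eqref{eq:scaling}.
\end{proof}

We next fix the gauge. For a symmetric $2$-tensor $h$ and a vector field
$V$, define
\begin{equation}\label{eq:BK}
Bh=\beta h-\frac nr\,h(\partial_r,\cdot),\qquad
K_{\bar g}V=\frac{r^2}{2}\mathcal{L}_Vg
=\frac12\mathcal{L}_V\bar g-\frac{V_0}{r}\,\bar g .
\end{equation}
The equation that we will solve is
\begin{equation}\label{eq:N}
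\mathcal{N}(h):=-2r^2\big(E(\bar g)-K_{\bar g}Bh\big)=0,
\qquad\text{where }\ \bar g=b-r^2P+h .
\end{equation}
From \eqref{eq:BK},
\[ K_bBh=\delta^*\beta h-\frac nr\delta^*v+\frac{n}{r^2}\,dr\odot v
-\frac1r(Bh)_0\,b. \]
Subtracting this from \eqref{eq:Eprime}, we find that
$-2r^2(E'(h)-K_bBh)=Lh+r^2\Rm*h$, where
\begin{equation}\label{eq:L}
Lh=r^2\Delta h-(n-1)r\partial_rh-2r\,\delta^*v+2n\,dr\odot v .
\end{equation}

We need two linear results, both proved in Section~\ref{sec:linear}. The
first concerns the operators
\[ D_{p,q}=(r\partial_r-p)(r\partial_r-q)+r^2\Delta_\gamma, \]
acting on $r$-dependent functions, one-forms or trace-free symmetric
$2$-tensors on $M$. Here $\Delta_\gamma$ is the rough Laplacian.

\begin{lem}\label{lem:model}
If $0\leq p<\mu<q$, then the maps
\begin{align*}
C^{2,\alpha}_\mu&\to C^{0,\alpha}_\mu\times C^{2,\alpha}(M,\gamma),
& u&\mapsto (D_{p,q}u,\ u|_{r=1}),\\
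C^{2,\alpha}_\mu&\to C^{0,\alpha}_\mu\times C^{1,\alpha}(M,\gamma),
& u&\mapsto (D_{p,q}u,\ \partial_ru|_{r=1})
\end{align*}
are isomorphisms, and their inverses are bounded uniformly in $\e$.
\end{lem}

\begin{thm}\label{thm:inverse}
The operator $L:C^{2,\alpha}_{5/2}\to C^{0,\alpha}_{5/2}$ has a linear,
$G$-equivariant right inverse $\mathcal{R}$ with
$\|\mathcal{R}\|\leq C\e^{-3/2}$, such that for every $f$ the vector field
$B\mathcal{R}f|_{r=1}$ is tangent to $M$ and belongs to $\mathfrak{k}$.
\end{thm}

With this right inverse we can solve \eqref{eq:N}.

\begin{prop}\label{prop:fixed}
For small $\e$ there is a $G$-invariant solution $h$ of
$\mathcal{N}(h)=0$ with $\|h\|_{2,5/2}\leq\e^2$ and
$Bh|_{r=1}\in\mathfrak{k}$.
\end{prop}

\begin{proof}
Let $\mathcal{U}$ be the set of $G$-invariant symmetric $2$-tensors with
$\|h\|_{2,5/2}\leq\e^2$. For $h\in\mathcal{U}$ we have
\begin{equation}\label{eq:close}
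\|\bar g-b\|_{2,0}+\|h\|_{2,0}\leq C\e^2,
\end{equation}
and in particular $\bar g$ is a metric. The linearization of $\mathcal{N}$
at $h$ is a second order operator whose coefficients, on each box, are
fixed smooth functions of $y$ and the $2$-jets of $b$, $\bar g$ and $h$.
Replacing $(\bar g,h)$ by $(b,0)$ in these coefficients gives the operator
$L+r^2\Rm\,*$. By \eqref{eq:scaling} and \eqref{eq:close}, the
coefficients therefore differ from those of $L$ by $O(\e^2)$ in
$C^{0,\alpha}$. Writing $\mathcal{N}(h)=\mathcal{N}(0)+Lh+\mathcal{Q}(h)$,
we conclude that
\[ \|\mathcal{Q}(h_1)-\mathcal{Q}(h_2)\|_{0,5/2}
\leq C\e^2\|h_1-h_2\|_{2,5/2}\qquad\text{for }h_1,h_2\in\mathcal{U}. \]

The map $\mathcal{F}(h)=-\mathcal{R}[\mathcal{N}(0)+\mathcal{Q}(h)]$
preserves $G$-invariance, and by Theorem~\ref{thm:inverse} its Lipschitz
constant on $\mathcal{U}$ is at most $C\e^{1/2}$. Lemma~\ref{lem:error}
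gives $\|\mathcal{F}(0)\|_{2,5/2}\leq C\e^{5/2}$. So for small $\e$,
$\mathcal{F}$ is a contraction of $\mathcal{U}$ into itself. Its fixed
point solves $\mathcal{N}(h)=0$, and satisfies the boundary condition
because it lies in the image of $\mathcal{R}$.
\end{proof}

The linearization of $\mathcal{N}$ at this solution is close to $L$, hence
elliptic, so $h$ is smooth for $r<1$ by interior regularity. It remains to
see that the gauge term vanishes.

\begin{lem}\label{lem:gauge}
For small $\e$, the solution in Proposition~\ref{prop:fixed} satisfies
$Bh=0$ on $X$.
\end{lem}

\begin{proof}
Put $V=Bh\in C^{1,\alpha}_{3/2}$ and $Z=V|_{r=1}\in\mathfrak{k}$, and
extend $Z$ to $X$ independently of $r$. We first show that $V$ is close to
$r^nZ$, and then that $Z=0$.

Since $E(\bar g)=K_{\bar g}V$, the Bianchi identity for $g$ gives
\[ T_{\bar g}V:=2\beta_g(K_{\bar g}V)=0\qquad\text{for }r<1. \]
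For a symmetric $2$-tensor $k$ we have
$\beta_gk=r^2\beta_{\bar g}k-(n-1)r\,k(\nabla_{\bar g}r,\cdot)$. So
$T_{\bar g}V$ has principal part $r^2\bar g(\Delta_{\bar g}V,\cdot)$, and
on each box its coefficients are fixed smooth functions of $y$ and the
$2$-jet of $\bar g$. Each component of $V$ thus solves a scalar elliptic
equation with coefficients and right hand side in $C^{0,\alpha}$, and has
smooth boundary values. Schauder theory on the boxes
(\cite[Lemma 6.18 and Corollary 6.7]{GT}) gives $V\in C^{2,\alpha}_{3/2}$.
By \eqref{eq:close},
\begin{equation}\label{eq:TbV}
\|T_bV\|_{0,3/2}=\|(T_b-T_{\bar g})V\|_{0,3/2}\leq C\e^2\|V\|_{2,3/2}.
\end{equation}

To compute $T_b$, note that
\begin{align*}
2\beta(K_bV)&=\Delta V+\Ric_\gamma(V)+(n-1)\,d(V_0/r),\\
2(K_bV)(\partial_r,\cdot)&=\partial_rV+dV_0-2(V_0/r)\,dr .
\end{align*}
The terms with $dV_0$ cancel in $T_b$. If $V^\top$ is the part of $V$
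tangent to $M$, we obtain
\begin{equation}\label{eq:Tb}
\begin{split}
T_bV&=r^2\Delta V-(n-1)r\partial_rV+(n-1)V_0\,dr+r^2\Ric_\gamma(V)\\
&=(D_{1,n-1}V_0)\,dr+D_{0,n}V^\top+r^2\Ric_\gamma(V).
\end{split}
\end{equation}
A Killing field satisfies $\Delta_\gamma Z+\Ric_\gamma(Z)=0$, so
$T_b(r^nZ)=0$. Thus $U=V-r^nZ$ has $T_bU=T_bV$ and $U|_{r=1}=0$. As
$1<\frac32<n-1$, Lemma~\ref{lem:model} applies to both components of $U$.
Together with \eqref{eq:scaling}, \eqref{eq:TbV} and \eqref{eq:Tb} it
gives
\[ \|U\|_{2,3/2}\leq C\e^2\big(\|U\|_{2,3/2}+\|r^nZ\|_{2,3/2}\big). \]
Let $m^2$ be the average of $|Z|^2$ over $(M,\gamma)$. All norms on
$\mathfrak{k}$ are equivalent, so scaling from $g_M$ gives
$|\nabla^jZ|\leq C\e^jm$ for $j\leq3$. Hence, for small $\e$,
\begin{equation}\label{eq:U}
\|U\|_{2,3/2}\leq C\e^2m .
\end{equation}

Now we use the symmetry. Since $h$ is $G$-invariant, $Z$ is a Killing
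field of $g$ and of $\bar g$, tangent to the slices $\{r=t\}$. Let $\nu$
be the $g$-unit normal of a slice with $dr(\nu)>0$, and let $\mathrm{II}$
be the second fundamental form. The Codazzi equation and an integration by
parts on the slice give
\begin{equation}\label{eq:flux}
\int_{r=t}E(\bar g)(Z,\nu)\,dA=\int_{r=t}\Ric(g)(Z,\nu)\,dA
=\int_{r=t}(\dv\mathrm{II}-d\tr\mathrm{II})(Z)\,dA=0,
\end{equation}
where $\dv$, $\tr$ and $dA$ refer to the metric induced by $g$. This holds
for $t<1$, and by continuity for $t=1$. On the other hand, since
$\mathcal{L}_Z\bar g=0$,
\[ E(\bar g)=K_{\bar g}(r^nZ)+K_{\bar g}U
=nr^{n-1}dr\odot\bar g(Z,\cdot)+K_{\bar g}U. \]
On $\{r=1\}$, it follows from \eqref{eq:close} and \eqref{eq:U} that
\[ E(\bar g)(Z,\nu)=\frac n2|Z|^2+O(\e^2m^2),\qquad
dA=(1+O(\e^2))\,d\mathrm{vol}_\gamma. \]
Dividing \eqref{eq:flux} by the volume of $\gamma$, we find
$(\frac n2+O(\e^2))m^2=0$. So $Z=0$, and then $V=U=0$ by \eqref{eq:U}.
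\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a small $\e$. By Proposition~\ref{prop:fixed} and
Lemma~\ref{lem:gauge},
\[ g_+=r^{-2}\big(dr^2+\e^{-2}g_M-r^2P+h\big) \]
is a smooth metric on $M\times(0,\frac12]$ with $\Ric(g_+)+ng_+=0$. Since
$|\nabla^jh|=O(r^{5/2-j})$ for $j\leq2$, the tensor $h$ extends to $r=0$
as a $C^2$ tensor vanishing there. With $\rho=\e r$, the metric
$\rho^2g_+$ is therefore $C^2$ up to $r=0$, where it induces $g_M$.
\end{proof}

\section{The linearized problem on $M\times(0,1]$}\label{sec:linear}

In this section we prove Lemma~\ref{lem:model} and
Theorem~\ref{thm:inverse}.

\subsection{The operators $D_{p,q}$}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Write $D=D_{p,q}$. For $p<\lambda<q$ and $u=r^\lambda w$ we have
\[ r^{-\lambda}Du=Aw-cw,\qquad
A=(r\partial_r)^2+(2\lambda-p-q)r\partial_r+r^2\Delta_\gamma, \]
where $c=(\lambda-p)(q-\lambda)>0$. Suppose that $|w|$ attains its maximum
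at some point. If the point is interior, then
$0\geq\frac12A|w|^2\geq\langle Aw,w\rangle$ there, so
\begin{equation}\label{eq:max1}
c|w|\leq r^{-\lambda}|Du| .
\end{equation}
If it lies on $\{r=1\}$, then
$0\leq\langle\partial_rw,w\rangle=\langle\partial_ru,w\rangle-\lambda|w|^2$
there, so
\begin{equation}\label{eq:max2}
|w|=|u|\qquad\text{and}\qquad\lambda|w|\leq|\partial_ru| .
\end{equation}

For injectivity, take $p<\lambda<\mu$. If $u\in C^{2,\alpha}_\mu$ is in
the kernel of either map, then $w\to0$ as $r\to0$. So $|w|$ attains its
maximum, which is zero by \eqref{eq:max1} and \eqref{eq:max2}.

For surjectivity, take $\lambda=\mu$. Consider the equation $Du=f$ on
$M\times[a,1]$, with the given Dirichlet or Neumann data at $r=1$ and with
$u=0$ at $r=a$. This problem has index zero, since $r^{-2}D$ is the rough
Laplacian of $b$ up to lower order terms. By \eqref{eq:max1} and
\eqref{eq:max2}, $\sup r^{-\mu}|u|$ is at most $C$ times the norm of the
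data, with $C$ independent of $a$ and $\e$. In particular the problem is
uniquely solvable. Schauder estimates turn this into a bound of the same
form for the weighted $C^{2,\alpha}$ norm on every box contained in
$\{r\geq2a\}$. As $a\to0$, a subsequence converges locally in $C^2$ to a
solution on $X$ with the required bound.
\end{proof}

\subsection{The divergence equation on $M$}

For a one-form $\omega$ on $M$, let $\mathcal{D}\omega$ be the trace-free
part of $\delta^*_\gamma\omega$. The operator $\mathcal{D}$ does not
depend on $\e$, and its kernel is $\mathfrak{k}$.

\begin{lem}\label{lem:div}
There is a $G$-equivariant linear map $S$ from one-forms to trace-free
symmetric $2$-tensors on $M$ such that
\[ \dv_\gamma S\eta-\eta\in\mathfrak{k},\qquad
\|S\eta\|_{C^{2,\alpha}(M,\gamma)}
\leq C\e^{-3/2}\|\eta\|_{C^{1,\alpha}(M,\gamma)} . \]
\end{lem}

\begin{proof}
The symbol of $\mathcal{D}$ is injective, so
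$\dv_\gamma\mathcal{D}=-\mathcal{D}^*\mathcal{D}$ is elliptic and
self-adjoint, with kernel $\mathfrak{k}$. Hence there is a unique
$\xi\perp\mathfrak{k}$ with
$\dv_\gamma\mathcal{D}\xi-\eta\in\mathfrak{k}$, and we set
$S\eta=\mathcal{D}\xi$. Uniqueness implies equivariance. Since
$\dv_\gamma=\e^2\dv_{g_M}$, the Schauder estimates for the fixed metric
$g_M$ give
\[ \e^2\|S\eta\|_{C^{k+1,\alpha}(M,g_M)}\leq C\|\eta\|_{C^{k,\alpha}(M,g_M)},
\qquad k=0,1. \]
For an integer $j\geq 0$, let $[\,\cdot\,]_j$ and $[\,\cdot\,]_{j+1/2}$ be
the supremum and the H\"older seminorm of the $j$-th derivative, measured
with $\gamma$. In these terms the estimate reads
\[ \sum_{t\leq k+3/2}\e^{-t}[S\eta]_t
\leq C\e^{-1}\sum_{t\leq k+1/2}\e^{-t}[\eta]_t
\leq C\e^{-k-3/2}\|\eta\|_{C^{1,\alpha}(M,\gamma)} . \]
Use $k=0$ for $t\leq\frac32$, and $k=1$ for $t=2,\frac52$.
\end{proof}

\subsection{Inverting the linearized operator}

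\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Decompose
\[ h=\phi\,dr^2+2\,dr\odot\omega+\frac{\tau}{n}\gamma+\sigma, \]
where $\phi,\tau$ are functions, $\omega$ is a one-form and $\sigma$ is a
trace-free symmetric $2$-tensor on $M$, all depending on $r$. Let
$f_\phi,f_\omega,f_\tau,f_\sigma$ be the corresponding parts of
$f\in C^{0,\alpha}_{5/2}$. We have $v=\phi\,dr+\omega$, and so
\[ \delta^*v=\partial_r\phi\,dr^2+dr\odot(d_M\phi+\partial_r\omega)
+\delta^*_\gamma\omega . \]
By \eqref{eq:L}, the equation $Lh=f$ is therefore the triangular system
\begin{equation}\label{eq:system}
\begin{aligned}
D_{2,n}\,\phi&=f_\phi,\\
D_{1,n}\,\omega&=f_\omega+r\,d_M\phi,\\
D_{0,n}\,\tau&=f_\tau+2r\dv_\gamma\omega,\\
D_{0,n}\,\sigma&=f_\sigma+2r\,\mathcal{D}\omega .
\end{aligned}
\end{equation}
If $\phi$ and $\omega$ vanish on $\{r=1\}$, then by \eqref{eq:BK} we have
there
\begin{equation}\label{eq:Bboundary}
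Bh=\frac12\partial_r(\phi-\tau)\,dr+\dv_\gamma\sigma-\eta,\qquad
\text{where }\ \eta=\Big(\frac{n-2}{2n}d_M\tau-\partial_r\omega\Big)\Big|_{r=1}.
\end{equation}

Since $2<\frac52<n$, Lemma~\ref{lem:model} applies to each equation in
\eqref{eq:system} with $\mu=\frac52$. We solve them from top to bottom,
with the respective boundary conditions
\[ \phi=0,\qquad\omega=0,\qquad\partial_r\tau=\partial_r\phi,\qquad
\sigma=S\eta\qquad\text{on }\{r=1\}. \]
At each step the data involve only $f$ and the unknowns already found. The
first three steps give
\[ \|\phi\|_{2,5/2}+\|\omega\|_{2,5/2}+\|\tau\|_{2,5/2}
+\|\eta\|_{C^{1,\alpha}(M,\gamma)}\leq C\|f\|_{0,5/2}, \]
and by Lemma~\ref{lem:div} the fourth gives
$\|\sigma\|_{2,5/2}\leq C\e^{-3/2}\|f\|_{0,5/2}$. Set $\mathcal{R}f=h$. By
\eqref{eq:Bboundary},
\[ Bh|_{r=1}=\dv_\gamma S\eta-\eta\in\mathfrak{k}. \]
Finally $\mathcal{R}$ is linear and $G$-equivariant, because $S$ is, and
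because each of the four boundary value problems has a unique solution.
\end{proof}

\section{The choice of metric on $M$}\label{sec:conformal}

It remains to prove Lemma~\ref{lem:conformal}. Both assertions are known.
The first is in Skenderis-Solodukhin \cite{SS}, and the second is a
special case of the theorem of Lelong-Ferrand \cite{LF} and Obata
\cite{Obata}. We include short direct proofs. In this section all
geometric quantities on $M$ refer to $g_M$.

\subsection{The locally conformally flat case}

Let $\xi^i$ be a local orthonormal coframe with connection forms
$\omega^i_j$, and put $P^i=P_{ij}\xi^j$. The Cotton and Weyl tensors
vanish, which means that $dP^i+\omega^i_j\wedge P^j=0$ and that the
curvature forms of $g_M$ are $\xi^i\wedge P^j+P^i\wedge\xi^j$. For large
$t$, define a metric, independent of the coframe, by
\[ g_+=dt^2+\sum_i(\theta^i)^2,\qquad
\theta^i=e^t\xi^i-\tfrac12e^{-t}P^i . \]
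Its connection forms are $\omega^i_j$ and
$\omega^i_0=e^t\xi^i+\frac12e^{-t}P^i$. Its curvature forms are thus
\[ \Omega^i_0=-\theta^i\wedge dt,\qquad
\Omega^i_j=\xi^i\wedge P^j+P^i\wedge\xi^j-\omega^i_0\wedge\omega^j_0
=-\theta^i\wedge\theta^j . \]
So $g_+$ has constant curvature $-1$, and Theorem~\ref{thm:main} holds
with $\rho=e^{-t}$.

\subsection{An invariant metric}

Suppose that $g_M$ is not locally conformally flat. Let $w$ be the squared
norm of the Weyl tensor if $n\geq4$, and of the Cotton tensor if $n=3$.
Then $w\geq0$ is smooth and not identically zero. Replacing $g_M$ by
$\lambda^2g_M$ multiplies $w$ by $\lambda^{-k}$, with $k=4$ or $6$
respectively. We claim that exactly one metric in $[g_M]$ has scalar
curvature $R$ satisfying
\begin{equation}\label{eq:canonical}
R+1=w .
\end{equation}
Every conformal diffeomorphism must then preserve this metric.

For the metric $u^{4/(n-2)}g_M$, equation \eqref{eq:canonical} reads
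\begin{equation}\label{eq:Lich}
-a\Delta u+Ru+u^p=wu^q,
\end{equation}
where $a=\frac{4(n-1)}{n-2}$, $p=\frac{n+2}{n-2}>1$ and
$q=\frac{n+2-2k}{n-2}<1$. This has the form of the Lichnerowicz equation,
and we solve it by the usual method of sub- and supersolutions (compare
Isenberg \cite{Is}). Any large constant is a supersolution. For a
subsolution, let $\Lambda=1+\max|R|$ and solve
$-a\Delta\psi+\Lambda\psi=w$. By the strong maximum principle $\psi>0$.
For small $t>0$, the function $u=t\psi$ satisfies $u\leq1$ and
$t\leq u^q$, so
\[ -a\Delta u+Ru+u^p\leq-a\Delta u+\Lambda u=tw\leq wu^q . \]
Hence \eqref{eq:Lich} has a smooth positive solution.

For uniqueness we may assume that $g_M$ itself satisfies
\eqref{eq:canonical}. Then \eqref{eq:Lich} becomes
\[ a\Delta u=w(u-u^q)+(u^p-u). \]
The right hand side is positive where $u>1$ and negative where $u<1$.
Evaluating at a maximum and at a minimum of $u$ shows that $u\equiv1$.
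This completes the proof of Lemma~\ref{lem:conformal}. \qed

\end{document}
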